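\documentclass{article}
\usepackage{amsmath,amssymb}

\title{The maximal collision energy of spinning test bodies\\ near Kerr black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Spinning particles on equatorial orbits can collide with arbitrarily high energy near an extremal Kerr black hole. We determine how fast this energy can diverge when the orbits, spin directions and higher multipole moments are arbitrary. For bodies that have been outside the hole throughout their past and feel bounded tidal fields, we prove that $E_{c.m.}^2=O(1/(r-r_-))$, uniformly in the rotation of the hole, where $r_-$ is the radius of the inner horizon. We find the best asymptotic constant in closed form, with no expansion in the spins. It is attained by equatorial particles with aligned spins falling from infinity. We also bound the latitudes at which the energy can diverge. To first order, spin widens the geodesic collision belt by a proper distance equal to the M\o ller radius of the body.
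\end{abstract}

\section{Introduction}

Ba\~nados, Silk and West (BSW) found in 2009 that the center-of-mass energy of two geodesic particles can diverge at the horizon of an extremal Kerr black hole \cite{bsw}. Below extremality the energy is finite. For equatorial particles of mass $m$ falling from rest at infinity, its maximum grows like $4.06\,m(1-a)^{-1/4}$ \cite{berti,js}. (We set the mass of the hole to one.) Harada and Kimura showed that for non-equatorial geodesics the effect is confined to latitudes below $42.94^\circ$ \cite{hk}. Its relation to the near-horizon geometry was studied in \cite{gal,gates}.

Guo and Gao \cite{gg} extended the mechanism to spinning particles obeying the Mathisson--Papapetrou--Dixon (MPD) equations. They found that the critical condition is still $J=2E$, and that a critical particle cannot approach a non-extremal horizon. Later work treated other black holes \cite{zhang,an}, a general rotating metric \cite{jg}, energy extraction \cite{moo,om} and a spin-induced quadrupole \cite{quad}. To our knowledge, these studies all use equatorial orbits with the spin normal to the plane. In that case the conserved quantities determine the momentum. In general they do not, and no radial potential is available. An inclined orbit, a precessing spin or a suitable internal structure might therefore give a more energetic collision.

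We show that none of them does at leading order. Let $m_i$ be the masses of the two bodies, and let $E_i$, $J_i$ and $s_i<1$ be their energies, angular momenta and spins per unit mass. Under the assumptions listed in section \ref{tet}, the energy can diverge only if $r-r_-\to0$ and one body, say the first, has $J_1-2E_1\to0$. In that limit
\begin{equation}\label{main}
\limsup\,(r-r_-)E_{c.m.}^2\le 2m_1m_2\,A(E_1,s_1)\,\frac{2E_2-J_2}{1-s_2}\,,
\end{equation}
where
\begin{equation}\label{A}
A(E,s)=\frac{(2+s)E+\sqrt{3(1+2s)E^2-(1-s^2)^2}}{1-s^2}\,.
\end{equation}
Particles from infinity attain equality, whatever the relative rates at which $a$ and $r$ tend to one. Thus (\ref{main}) joins the extremal and non-extremal cases of \cite{gg} in one sharp law. For aligned equatorial orbits at $a=1$, the value (\ref{A}) can be read off from \cite{gg,moo}. What is new is that it bounds all other motions, for extremal and nearly extremal holes alike.

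The same analysis gives the spin correction to the belt of \cite{hk}, which we discuss in section \ref{belt}.

\section{Equation of motion of an extended test body}

The momentum $p^a$ and spin tensor $S^{ab}$ of a test body obey Dixon's equations \cite{dixon,harte}
\begin{equation}\label{mpd}
\frac{Dp^a}{D\tau}=-\frac12R^a{}_{bcd}v^bS^{cd}+F^a\,,\qquad
\frac{DS^{ab}}{D\tau}=p^av^b-p^bv^a+N^{ab}\,,
\end{equation}
where $v^a$ is tangent to the world line. At any fixed finite multipole order, the force and torque are defined by
\[
F^a\xi_a+\tfrac12N^{ab}\nabla_a\xi_b=\sum_n I_n\cdot\mathcal L_\xi\mathcal T_n
\]
for all $\xi^a$ with $\nabla_{(a}\xi_{b)}=0$ at the point considered. The tensors $\mathcal T_n$ are built from the metric, the curvature and its derivatives, and the $I_n$ are the multipole moments. We assume no evolution law for the $I_n$. The MPD equations are the case $I_n=0$.

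We use the usual conventions
\[
S^{ab}p_b=0\,,\quad p^a=mu^a\,,\quad u^au_a=u^av_a=-1\,,\quad S^{ab}S_{ab}=2m^2s^2\,,
\]
with $s\ge0$. The mass and spin may vary when $I_n\neq0$. For every Killing field $\xi^a$, the charge
\begin{equation}\label{Q}
Q_\xi=p^a\xi_a+\tfrac12S^{ab}\nabla_a\xi_b
\end{equation}
is conserved, whatever the values of $v^a$ and $I_n$.

If $l^a$ is null and $b^al_a=0$, then
\begin{equation}\label{spin}
|S^{ab}l_ab_b|\le s\,|p^al_a|\,|b|\,.
\end{equation}
To see this, add a multiple of $l^a$ to $b^a$ so that $b^au_a=0$. Neither side changes. In the rest frame $S^{ab}$ is spatial with magnitude $ms$, and the spatial part of $l^a$ has length $|u^al_a|$. This gives (\ref{spin}).

\section{Spinning body in Kerr spacetime}

\subsection{Tetrad bases and conserved quantities}\label{tet}

Let $0\le a\le1$, and write
\begin{gather*}
\sigma=\sin\theta,\quad c=\cos\theta,\quad \Sigma=r^2+a^2c^2,\quad \Gamma=1+c^2,\\
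\kappa=\sqrt{1-a^2},\quad r_\pm=1\pm\kappa,\quad \delta=r-r_-,\quad \Delta=(r-r_+)\delta\,.
\end{gather*}
Outside the hole, $\delta\ge2\kappa$ and $\delta\ge r-1$. The Carter tetrad is
\begin{gather*}
e^0=\sqrt{\Delta/\Sigma}\,(dt-a\sigma^2d\phi),\qquad e^1=\sqrt{\Sigma/\Delta}\,dr,\\
e^2=\sqrt\Sigma\,d\theta,\qquad e^3=\frac{\sigma}{\sqrt\Sigma}\,[(r^2+a^2)d\phi-a\,dt]\,.
\end{gather*}
With the ingoing coordinates $d\bar t=dt+(r^2+a^2)dr/\Delta$ and $d\bar\phi=d\phi+a\,dr/\Delta$, define the null forms
\begin{equation}\label{null}
\begin{aligned}
e^+&=\frac{\delta}{\sqrt\Delta}(e^0+e^1)=\frac{\delta}{\sqrt\Sigma}(d\bar t-a\sigma^2d\bar\phi)\,,\\
e^-&=\frac{\sqrt\Delta}{\delta}(e^0-e^1)=\frac{r-r_+}{\delta}\,e^+-\frac{2\sqrt\Sigma}{\delta}\,dr\,.
\end{aligned}
\end{equation}
They are regular on a non-extremal future horizon. Upper indices $0,1,2,3,\pm$ refer to these forms. Thus $u^+u^-=1+u_\perp^2$, where $u_\perp^2=(u^2)^2+(u^3)^2$.

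The conserved energy and angular momentum are $\tilde E=mE=-Q_{\partial_t}$ and $\tilde J=mJ=Q_{\partial_\phi}$. Their explicit forms are \cite{saijo,gg}
\begin{align}
\tilde E={}&\sqrt{\frac\Delta\Sigma}\,p^0+\frac{a\sigma}{\sqrt\Sigma}\,p^3+\frac{r^2-a^2c^2}{\Sigma^2}S^{10}+\frac{2arc}{\Sigma^2}S^{23}\,,\nonumber\\
\tilde J={}&a\sigma^2\sqrt{\frac\Delta\Sigma}\,p^0+\frac{(r^2+a^2)\sigma}{\sqrt\Sigma}\,p^3+\frac{a\sigma^2[(r-1)\Sigma+2r^2]}{\Sigma^2}S^{10}\nonumber\\
&+\frac{\sigma\sqrt\Delta}{\Sigma}(acS^{20}+rS^{13})+\frac{c[(r^2+a^2)^2-a^2\sigma^2\Delta]}{\Sigma^2}S^{23}\,.\label{EJ}
\end{align}
We shall work with the variables
\begin{equation}\label{yz}
\begin{aligned}
y&=\sqrt\Sigma\,p^++\frac{a\sigma}\Sigma(acS^{+2}-rS^{+3})\,,\\
z&=\sqrt\Sigma\,p^-+\frac{a\sigma}\Sigma(acS^{-2}+rS^{-3})\,,\qquad \ell=\tilde J-S^{10}\,.
\end{aligned}
\end{equation}
In terms of them, (\ref{EJ}) gives
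\begin{equation}\label{P}
(r^2+a^2)\tilde E-a\tilde J=\frac{(r-r_+)y+\delta z}2+\Big(r-1-\frac{r\Delta}\Sigma\Big)S^{10}-\frac{ac\Delta}\Sigma S^{23}\,.
\end{equation}

We now state our assumptions. Fix a number $B>1$, as large as we like, and measure the masses of the bodies in any fixed unit. The collision takes place at $\tau=0$. We call a body \emph{admissible} if it has the following properties.
\begin{enumerate}
\item[(i)] It obeys (\ref{mpd}) in the region $r>r_+$ for all $-\infty<\tau<0$. If $a<1$, the point $\tau=0$ may lie on the future horizon.
\item[(ii)] For $\tau\le0$, we have $1/B\le m\le B$ and $|\tilde E|,|\tilde J|\le B$. Both $s$ and the length $|v-u|$ are at most $1-1/B$.
\item[(iii)] For $\tau\le0$, we have $u_\perp\le B$, and the rest-frame norms of $I_n$ and $F^a$ are at most $B$.
\end{enumerate}
Condition (i) holds for a body that comes from infinity. It excludes particles emitted by the white hole or created just outside the horizon, for which the energy is unbounded even when $a<1$ \cite{gp}. The bound on $|v-u|$ says that the world line is uniformly timelike. Near the hole, the bound on $u_\perp$ amounts to a bound on the tidal field in the rest frame of the body. Nothing is assumed about the radial boost, which is the source of the BSW effect.

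Below, $K$ and the constants in $O(\cdot)$ depend only on $B$ and the multipole order. The value of $K$ may change from line to line. By (\ref{spin}),
\begin{equation}\label{cmp}
|y-\sqrt\Sigma\,p^+|\le\frac{sa\sigma}{\sqrt\Sigma}\,p^+\,,\qquad
|z-\sqrt\Sigma\,p^-|\le\frac{sa\sigma}{\sqrt\Sigma}\,p^-\,.
\end{equation}
Also $|v^\pm-u^\pm|\le|v-u|\,u^\pm$, because $v-u$ is orthogonal to $u$. Hence for $r\le4$,
\begin{equation}\label{bdd}
\frac1K\ \le\ \frac y{p^+},\ \ \frac z{p^-},\ \ \frac{v^\pm}{p^\pm},\ \ yz\ \le\ K\,.
\end{equation}
A boost in the $(0,1)$ plane makes $u^+=u^-\le K$. It does not change $v^2$, $v^3$, $S^{10}$ or $S^{23}$. Since Kerr is of type D, it does not change the components of the curvature either. So these four quantities, $\ell$, and the rest-frame norm of $Dp^a/D\tau$ are all bounded by $K$.

\subsection{Equations of motion in the throat}\label{throat}

Take a point at which $\delta$ is small, and shift $\bar t$ to vanish there. Choose a small number $\epsilon$ that is at least the value of $\delta$ at this point. Introduce coordinates $(V,R,\Phi)$ by
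\[
\delta=R(\epsilon-\kappa V),\quad \bar t=2r_-t',\quad\bar\phi=\Phi+at',\quad t'=\int_0^V\frac{dV'}{\epsilon-\kappa V'}\,.
\]
This is a version of the known map between the near-extremal and extremal throats \cite{hps}. The chosen point has $V=0$ and $0<R\le1$. With $\varpi=(r+r_-)R\,dV+a\sigma^2d\Phi$, substitution gives
\begin{equation}\label{frame}
\begin{aligned}
e^+/R&=\sqrt\Sigma\,dV-(\epsilon-\kappa V)\,\varpi/\sqrt\Sigma\,,\\
Re^-&=\sqrt\Sigma\,(R^2dV-2dR)-R(r-r_+)\,\varpi/\sqrt\Sigma\,,\\
e^3&=\sigma\,[(r^2+a^2)d\Phi+a(r+r_-)R\,dV]/\sqrt\Sigma\,.
\end{aligned}
\end{equation}
These forms and the metric are smooth in the coordinates and in $(\epsilon,\kappa)$, including at $R=0$ and at $\epsilon=\kappa=0$. The axis causes no difficulty, since (\ref{yz}) involves only the smooth forms $\sigma e^2$ and $\sigma e^3$. At $\epsilon=\kappa=0$ we obtain the near-horizon metric of Bardeen and Horowitz \cite{bh},
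\[
ds^2=\Gamma(-R^2dV^2+2\,dV dR+d\theta^2)+\frac{4\sigma^2}\Gamma(d\Phi+R\,dV)^2\,.
\]

We first work in this limit. The charge of $\partial_\Phi$ is
\begin{equation}\label{J0}
\tilde J=\frac{2\sigma}{\sqrt\Gamma}\,p^3+\frac{2\sigma^2S^{10}+4cS^{23}}{\Gamma^2}\,.
\end{equation}
For each quadratic polynomial $q(V)$ there is a further Killing field,
\[
\xi=q\,\partial_V-(Rq'+q'')\partial_R+q'\partial_\Phi\,.
\]
Put $\alpha=Rq$, $\beta=Rq+2q'+2q''/R$ and $f=Rq+q'$. The one-form dual to $\xi$ is $\Gamma\omega+f\varphi$, where $\varphi=2\sigma e^3/\sqrt\Gamma$ is dual to $\partial_\Phi$, and
\[
\omega=-\frac{\beta e^++\alpha e^-}{2\sqrt\Gamma},\qquad
d\omega=-\frac f\Gamma\,e^+\wedge e^-,\qquad
df=\frac{\beta e^+-\alpha e^-}{2\sqrt\Gamma}\,.
\]
A term $e^i\wedge e^j$ in the exterior derivative of this one-form contributes $S^{ij}/2$ to (\ref{Q}). Using $S^{+-}=2S^{10}$, we find
\[
Q_\xi=-\tfrac12(\beta y+\alpha z)+f\ell=-\tfrac12qH-q'Y-q''w\,,
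\]
where
\[
H=R(y+z-2\ell)\,,\qquad Y=y-\ell\,,\qquad w=y/R\,.
\]
Since $Q_\xi$ is conserved for every $q$,
\begin{equation}\label{sl2}
\dot H=0\,,\qquad \dot Y=-\tfrac12H\dot V\,,\qquad\dot w=-Y\dot V\,,
\end{equation}
where a dot denotes $d/d\tau$. In particular,
\[
C=Y^2-wH=\ell^2-yz
\]
is constant. This is the $SL(2,\mathbb R)$ Casimir, whose geodesic version is used in \cite{cd}.

We return to Kerr. By (\ref{frame}), $w$, $Rz$ and $\ell$ are linear forms in $(p,S)$ with smooth coefficients. So are $Y$ and $H$. By (\ref{mpd}), the difference between the two sides of each equation in (\ref{sl2}) is a polynomial in $p$, $S$, $v$ and $I_n$. Its coefficients are smooth and vanish at $\epsilon=\kappa=0$. Since $\kappa\le\epsilon/2$, they are $O(\epsilon)$ at the chosen point.

Suppose that $y\le K$ at a point of an admissible world line, and that
\[
\epsilon=\delta(1+z)
\]
is small. With this choice of $\epsilon$, the point has $R=1/(1+z)$, so $w$ and $Rz$ are bounded by (\ref{bdd}). Then $u$, and with it $p$, $S$, $v$ and $I_n$, has bounded components in the frame (\ref{frame}). Therefore (\ref{J0}) and (\ref{sl2}) hold with errors $O(\epsilon)$. Now $\dot V=v^+/(R\sqrt\Sigma)+O(\epsilon)$ and $H/R=(Y^2-C)/y$. We arrive at
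\begin{equation}\label{ric}
\dot C=O(\epsilon)\,,\qquad \dot Y=-\frac{v^+}{2\sqrt\Sigma\,y}\,(Y^2-C)+O(\epsilon)\,.
\end{equation}
These equations no longer refer to the chart. They replace the radial equation of the equatorial problem.

\subsection{Critical states}\label{crit}

Consider values of $(\theta,p,S)$ in the limiting geometry $a=r=1$, where $e^\pm=e^0\pm e^1$. We assume $S^{ab}p_b=0$ and $s<1$. We call such a state \emph{critical}, with energy $E$, if $J=2E$ and $y+z=2\ell$. For $m=1$, these conditions read
\begin{align*}
E&=\frac\sigma{\sqrt\Gamma}\,u^3+\frac{\sigma^2S^{10}+2cS^{23}}{\Gamma^2}\,,\\
2E&=\sqrt\Gamma\,u^0+S^{10}-\frac\sigma\Gamma(S^{13}+cS^{20})\,.
\end{align*}
On the equator with aligned spin, $S^{10}=su^3$ and $S^{13}=su^0$. The outgoing solution is
\begin{equation}\label{star}
u^0_*=\frac{(2+s)E}{1-s^2},\qquad u^3_*=\frac E{1+s},\qquad u^1_*=\sqrt{\frac{3(1+2s)E^2}{(1-s^2)^2}-1}\,,
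\end{equation}
and $u^0_*+u^1_*=A(E,s)$. We shall show that no critical state has a larger $u^+$.

Put $U_\pm=u^0\pm u^3>0$ and $S^i_\pm=S^{i0}\pm S^{i3}$ for $i=1,2$. Subtracting $\nu$ times the first condition from the second gives
\begin{equation}\label{comb}
2(2-\nu)E=\sum_\pm\big[\lambda(\pm\sigma)\,U_\pm+b^\pm_iS^i_\pm\big]\,,
\end{equation}
where
\[
\lambda(x)=\frac{\Gamma-\nu x}{\sqrt\Gamma}\,,\qquad
b^\pm=\Big(1\mp\frac\sigma\Gamma-\frac{\nu\sigma^2}{\Gamma^2},\ -\frac{c\sigma}\Gamma\mp\frac{2\nu c}{\Gamma^2}\Big)\,.
\]
Here and below $x=\pm\sigma$, so that $\Gamma=2-x^2$. The length of $b^\pm$ is $\psi(\pm\sigma)$, where
\begin{equation}\label{psi}
\psi(x)=\Big|1-\frac x{1-ic}-\frac\nu{(1-ic)^2}\Big|=\frac{\sqrt{\nu^2+2(1-x)(\Gamma+\nu x)}}\Gamma\,.
\end{equation}
Applying (\ref{spin}) to the null forms $e^0\pm e^3$, we obtain
\begin{equation}\label{key}
2(2-\nu)E\ge\sum_\pm\big[\lambda(\pm\sigma)-s\psi(\pm\sigma)\big]U_\pm\,.
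\end{equation}
The direction of the spin has dropped out. We use two values of $\nu$.

First take $\nu=1/2$. Then
\[
\Gamma^2(\lambda^2-\psi^2)=c^4\big(\tfrac{11}4-x+c^2\big)\ge0\,,
\]
so $\psi\le\lambda$. Equation (\ref{key}) gives $3E\ge(1-s)(2\sqrt\Gamma\,u^0-\sigma u^3/\sqrt\Gamma)$. Hence $E>0$ and
\begin{equation}\label{in1}
2u^0-|u^3|\le\frac{3E}{1-s}=2u^0_*-u^3_*\,.
\end{equation}

Next take $\nu=s/(1+s)<1/2$. We claim that $\lambda-s\psi\ge1-s$ for both signs of $x$. For $x\ge0$, we use the identity
\[
\Gamma^2(\lambda^2-\psi^2-1+2\nu)=\Gamma x(1-x)^2(2+x)+2\nu(1-x)(\Gamma^2-x)-\nu^2c^4\,.
\]
The right side is non-negative, because $2(1-x)\ge c^2$ and $\Gamma^2-x\ge c^2$. The Cauchy--Schwarz inequality then gives
\[
\lambda\ge\sqrt{\psi^2+1-2\nu}\ge s\psi+\sqrt{(1-s^2)(1-2\nu)}=s\psi+1-s\,.
\]
For $x\le0$, consider the inequality $\psi\le\sqrt\Gamma+(1-\nu)|x|/\sqrt\Gamma$. It holds at $\nu=0$ by the triangle inequality. At $\nu=1/2$ it is the bound $\psi\le\lambda$ found above. Since $\psi$ is convex in $\nu$, it holds in between. As $\nu=s(1-\nu)$, it implies $\lambda-s\psi\ge(1-s)\sqrt\Gamma$. This proves the claim, and (\ref{key}) becomes
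\begin{equation}\label{in2}
u^0\le u^0_*\,.
\end{equation}

Let $D=3E/(1-s)$ and $G(t)=t^2-[\max(0,2t-D)]^2$. The function $G$ increases on $[0,2D/3]$, and $u^0_*$ lies in this interval. By (\ref{in1}) and (\ref{in2}),
\[
1+(u^1)^2\le(u^0)^2-(u^3)^2\le G(u^0)\le G(u^0_*)=\frac{3(1+2s)E^2}{(1-s^2)^2}\,.
\]
Thus $u^1_*$ is real and $|u^1|\le u^1_*$. Every critical state therefore satisfies
\begin{equation}\label{opt}
E\ge\frac{1-s^2}{\sqrt{3(1+2s)}}\,,\qquad u^+\le A(E,s)\,.
\end{equation}
The lower bound on $E$ is the energy of the innermost stable circular orbit with aligned spin at $a=1$ \cite{jtb}.

\section{Collisions near the event horizon}

Let two admissible bodies meet at a point with $r\le3$. Their center-of-mass energy is given by
\begin{equation}\label{ecm}
E_{c.m.}^2=-(p_1+p_2)^a(p_1+p_2)_a=p_1^+p_2^-+p_1^-p_2^++O(1)\,.
\end{equation}
The definition in \cite{gg} uses the normalized tangents in place of $u_1$ and $u_2$. Since $2u-v$ and $v-u/B$ are future-directed and causal, the two definitions agree within a factor $K$. The choice affects only the constants.

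\subsection{A bound for all $0\le a\le1$}

We first bound $p^+$ by a red-shift argument, in the spirit of \cite{dr}. Along the world line,
\[
\dot p^+=e^+_a\frac{Dp^a}{D\tau}+p^av^b\nabla_be^+_a\,.
\]
The first term is $O(p^+)$, because $Dp^a/D\tau$ is bounded in the rest frame. The components of $\nabla e^+$ in the frame $(e^\pm,e^2,e^3)$ are bounded for $r\le4$, uniformly in $a$. For small $\delta$ this follows from (\ref{frame}) with $\epsilon=\delta$ and $R=1$. Elsewhere it follows by compactness.

When $p^+\ge1$, all components of $p$ and $v$ other than $p^+$ and $v^+$ are bounded. So only the term in $p^+v^+$ can exceed $O(p^+)$. Let $L$ be the frame vector dual to $e^+$. It is tangent to the outgoing principal null geodesics, on which $\theta$ is constant and $r$ is an affine parameter. By (\ref{null}), $L(r)=(r-r_+)/(2\sqrt\Sigma)$. Therefore
\[
-L^aL^b\nabla_be^+_a=e^+(\nabla_LL)=\frac{\partial}{\partial r}\,\frac{r-r_+}{2\sqrt\Sigma}=\frac{rr_++a^2c^2}{2\Sigma^{3/2}}\ge\frac1K\,.
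\]
With (\ref{bdd}), we conclude that $\dot p^+\le-(p^+)^2/K$ whenever $r\le4$ and $p^+$ exceeds a fixed constant. Equation (\ref{null}) also gives
\begin{equation}\label{rdot}
\dot r\ge-\frac{\delta\,v^-}{2\sqrt\Sigma}\ge-K\delta z\,.
\end{equation}

Suppose that $p^+$ is very large at a point with $r\le3$, and follow the body into the past. Then $p^+$ increases, and $1/p^+$ reaches zero within a time $K/p^+$. Meanwhile $z$ is bounded, so by (\ref{rdot}) the body stays in $r\le4$. This divergence in finite time contradicts (i). Hence
\begin{equation}\label{ybd}
p^+\le K\,,\qquad y\le K\qquad(r\le3)\,.
\end{equation}
Equation (\ref{P}) now reduces to
\begin{equation}\label{zbd}
\delta z=2X+O(\delta)\,,\qquad X=2\tilde E-\tilde J\,.
\end{equation}
So $p^-\le K/\delta$, and (\ref{ecm}) gives our first result.

\medskip\noindent\textbf{Result 1.} \emph{For every $0\le a\le1$, a collision of admissible bodies at $r\le3$ has $E_{c.m.}^2\le K/(r-r_-)$. In particular, $E_{c.m.}\le K(1-a^2)^{-1/4}$ if $a<1$.}
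\medskip

The non-extremal argument of \cite{gg} excludes exactly critical equatorial particles. Result 1 also controls nearly critical bodies, on any orbit.

\subsection{Extremal and nearly extremal case}\label{near}

Consider a sequence of admissible collisions, with fixed $B$, in which $E_{c.m.}\to\infty$. The value of $a$ may vary along the sequence. We may assume that the values of $m_i$, $s_i$, $E_i$, $J_i$ and $\theta$ at the collision converge, and we denote the limits by the same letters. To prove (\ref{main}), we may pass to a subsequence that realizes the upper limit, and then to further subsequences.

By Result 1, $\delta\to0$. By (\ref{zbd}), the limit of each $X_i$ is non-negative. If it is positive, then $p_i^+\le K/z_i=O(\delta)$. If both limits were positive, (\ref{ecm}) would stay bounded. So we can label the bodies such that $X_1\to0$. We study this body and drop its label.

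Equations (\ref{rdot}) and (\ref{zbd}) give $\dot\delta\ge-K(\delta+|X|)$, and $X$ is conserved. On any fixed interval $-T\le\tau\le0$, it follows that
\[
\epsilon=\delta(1+z)\le Ke^{KT}\big(\delta(0)+|X|\big)\to0\,.
\]
So (\ref{ric}) holds on this interval with errors that tend to zero. Let $Y(0)\to Y_0$ and $C(0)\to C_0$. We claim that
\begin{equation}\label{claim}
C_0\ge0\,,\qquad Y_0\le\sqrt{C_0}\,.
\end{equation}
If not, there is an $\eta>0$ such that $t^2-C_0\ge2\eta$ for all $t\ge Y_0-\eta$. By (\ref{ric}), $C\to C_0$ uniformly on $[-T,0]$. For late members of the sequence, (\ref{ric}) and (\ref{bdd}) then give $\dot Y\le-\eta/K$ wherever $Y\ge Y_0-\eta$ on this interval. Thus $Y$ increases toward the past, and
\[
Y(-T)\ge Y(0)+\eta T/K\,,
\]
with $K$ independent of $T$. For large $T$ this contradicts the bound $|Y|\le K$, which follows from (\ref{ybd}). This proves (\ref{claim}).

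Now let $\ell\to\ell_0$ and $y\to y_0$ at the collision. By (\ref{claim}),
\[
0\le y_0\le\ell_0+\sqrt{C_0}\,.
\]
Since $\ell_0^2-C_0=\lim yz>0$, this forces $\ell_0>\sqrt{C_0}$.

A boost in the $(0,1)$ plane multiplies $y$ and $p^+$ by a common factor and divides $z$ by it. It preserves $m$, $s$, $S^{10}$ and the right side of (\ref{J0}). At each collision, boost $(p,S)$ so that $y=z$. The boosted components are bounded, so we may assume that they converge. The limit is a state of the near-horizon geometry with $J=2E$, $\ell=\ell_0$ and $yz=\ell_0^2-C_0$. Boost it once more so that
\[
y=\ell_0+\sqrt{C_0}\,,\qquad z=\ell_0-\sqrt{C_0}\,.
\]
This state is critical. Its $y$ is at least $y_0$, and its ratio $p^+/y$ is the limit of the original ratios. Hence (\ref{opt}) gives
\[
\limsup p_1^+\le m_1A(E_1,s_1)\,.
\]

For the second body, (\ref{cmp}) and (\ref{zbd}) give
\[
\limsup\delta\,p_2^-\le\frac{2m_2(2E_2-J_2)}{\sqrt\Gamma-s_2\sigma/\sqrt\Gamma}\,.
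\]
The other product in (\ref{ecm}) does not contribute, since $\delta\,p_1^-\to0$ and $p_2^+\le K$. We have proved the following.

\medskip\noindent\textbf{Result 2.} \emph{If $E_{c.m.}\to\infty$ along a sequence of admissible collisions with convergent parameters, then $a\to1$ and $r\to1$. One body has $J_1=2E_1$ and $E_1\ge(1-s_1^2)/\sqrt{3(1+2s_1)}$ in the limit, and}
\[
\limsup\,(r-r_-)E_{c.m.}^2\le2m_1m_2\,A(E_1,s_1)\,\frac{(2E_2-J_2)\sqrt{1+\cos^2\theta}}{1+\cos^2\theta-s_2\sin\theta}\,.
\]

The right side is largest on the equator, where it is the right side of (\ref{main}).

\subsection{Orbits that attain the bound}

Consider equatorial MPD particles with spin parallel to that of the hole. Their motion is given by \cite{saijo,gg}
\begin{gather*}
\mathcal P\equiv\sqrt\Delta\,u^0=\frac{r^2\,[(r^2+a^2+as+as/r)E-(a+s/r)J]}{r^3-s^2}\,,\\
u^3=\frac{r^2[J-(a+s)E]}{r^3-s^2}\,,\qquad
\mathcal R\equiv\Delta(u^1)^2=\mathcal P^2-\Delta[1+(u^3)^2]\,.
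\end{gather*}
With $n=s^2/r^3$, the tangent satisfies \cite{moo}
\[
-v^av_a=\frac{(1-n)^2-3n(2+n)(u^3)^2}{[1-n-3n(u^3)^2]^2}\,.
\]
Both $n$ and $|u^3|$ decrease with $r$. So the orbit is uniformly timelike for $a$ near $1$ if
\begin{equation}\label{tl}
3s^2(2+s^2)[J-(1+s)E]^2<(1-s^2)^4\,.
\end{equation}
Such an orbit is admissible if it comes from infinity.

For the second particle, choose $E_2\ge1$ and $J_2<2E_2$ such that (\ref{tl}) holds and $\mathcal R>0$ for all $r\ge1$ when $a=1$. This particle falls into the hole, and it still does so for $a$ near $1$. One example is $J_2=(1+s_2)E_2$, for which $\mathcal R=r^2E_2^2-\Delta$. At the collision,
\[
\delta\,u_2^-=\mathcal P+\sqrt{\mathcal R}\to\frac{2(2E_2-J_2)}{1-s_2}\,.
\]

For the first particle, take $E\ge1$ and $s$ such that (\ref{tl}) holds at $J=2E$. For $E=1$ this allows $s$ up to about $0.45$ \cite{moo}. Take any sequence of holes and collision radii, and let $\delta_c\to0$ be the value of $\delta$ at the collision. By passing to subsequences, it suffices to treat the case $\kappa/\delta_c\to k\in[0,1/2]$. Set
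\[
J=2E-(1-s)\,j\,\delta_c\,,
\]
with $j$ to be chosen.

At $a=1$ and $J=2E$,
\[
\frac{\mathcal R}{(r-1)^2}=\frac{E^2r^2(r^2+sr+s)(r^2+(2-s)r+s)}{(r^3-s^2)^2}-1\ge\frac2r\,.
\]
The changes in $a$ and $J$ alter $\mathcal R$ by $O(\delta_c)$, uniformly for $r\ge1$. The same holds for its derivatives on bounded intervals. Hence there is a fixed $r_1>1$ such that, for small $\delta_c$, $\mathcal R$ is strictly convex on $[1,r_1]$ and positive for $r\ge r_1$.

Put $\rho=(r-1)/\delta_c$ and $\mu^2=1+(u^3_*)^2=(u^0_*)^2-(u^1_*)^2$. In the limit, the horizon is at $\rho=k$ and the collision is at $\rho=1-k$. On bounded intervals of $\rho$, with derivatives,
\[
\frac{\mathcal P}{\delta_c}\to u^0_*\rho+j\,,\qquad
\frac{\mathcal R}{\delta_c^2}\to(u^0_*\rho+j)^2-\mu^2(\rho^2-k^2)\,.
\]
The quadratic has minimum $\mu^2[k^2-(j/u^1_*)^2]$. For $j=-ku^1_*$ it equals $(u^1_*\rho-u^0_*k)^2$. Let $\eta>0$ be small. There are two cases.
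\begin{itemize}
\item If $u^1_*(1-k)\le u^0_*k$, then $k>0$, and we take $j=-ku^1_*+\eta$. The quadratic is positive. By convexity $\mathcal R$ has no zero, and the particle reaches the collision moving inward.
\item If $u^1_*(1-k)>u^0_*k$, we take $j=-ku^1_*-\eta$. The quadratic has two simple zeros in $(k,1-k)$. By convexity $\mathcal R$ has no others. The particle turns at the outer one and reaches the collision moving outward, as in the geodesic process of \cite{schn}.
\end{itemize}
We have $u^+=\delta[1+(u^3)^2]/(\mathcal P\mp\sqrt{\mathcal R})$, with the upper sign for outward motion. Let $\delta_c\to0$ and then $\eta\to0$. In both cases,
\[
\frac{\mathcal P\mp\sqrt{\mathcal R}}{\delta_c}\to u^0_*(1-k)-u^1_*k-[u^1_*(1-k)-u^0_*k]=u^0_*-u^1_*\,.
\]
So $u^+\to\mu^2/(u^0_*-u^1_*)=A(E,s)$, provided that $\eta$ tends to zero slowly enough along the sequence. Translations in $t$ and $\phi$ make the two orbits meet.

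\medskip\noindent\textbf{Result 3.} \emph{For these values of $(E_1,s_1)$ and $(E_2,J_2,s_2)$, equatorial particles with aligned spins that fall from infinity attain equality in (\ref{main}). This holds for every way in which $r-r_-$ tends to zero.}
\medskip

In particular, the maximum on the horizon of a nearly extremal hole is
\[
E_{c.m.}^2\simeq\frac{m_1m_2\,A(E_1,s_1)\,(2E_2-J_2)}{(1-s_2)\sqrt{1-a^2}}\,.
\]
As a check, take $m_i=m$, $s_i=0$, $E_i=1$ and the marginal value $J_2=-2(1+\sqrt2)$. Then $E_{c.m.}\simeq2^{1/4}(2+\sqrt2)\,m(1-a)^{-1/4}$, which reproduces the coefficient $4.06$ of \cite{js}.

\subsection{The collision belt}\label{belt}

Section \ref{near} shows that a divergence at the polar angle $\theta$ requires a critical state at that angle. Take $\nu=2$ in (\ref{key}). The left side vanishes, and
\[
\lambda(x)=\frac{2-2x-x^2}{\sqrt\Gamma}\,,\qquad\psi(x)=\frac{(2-x)\sqrt{2+2x}}\Gamma\,.
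\]
We have $\lambda(-\sigma)\ge\psi(-\sigma)$, because $2+2\sigma-\sigma^2\ge2+\sigma$ and $\Gamma\ge2-2\sigma$. So the coefficient of $U_-$ in (\ref{key}) is positive, and that of $U_+$ must be negative. That is,
\begin{equation}\label{b}
\chi\equiv s\,\frac{(2-\sigma)\sqrt{2+2\sigma}}{2-\sigma^2}-\frac{2-2\sigma-\sigma^2}{\sqrt{2-\sigma^2}}>0\,.
\end{equation}
For $s=0$ this is the belt $\sin\theta>\sqrt3-1$ of \cite{hk}. The poles are excluded for every $s<1$.

For a converse, let $a=1$, $m=1$ and $s\le1/8$, and consider any MPD particle with $J=2E$. In this argument $K$ denotes absolute constants. Divide (\ref{P}) by $r-1$. Four Carter components of the spin appear. Each has a coefficient of modulus at most one, and each is at most $su^0$ in modulus. Thus
\[
|(r+1)E-\sqrt\Sigma\,u^0|\le4su^0\,,
\]
which gives $E/2\le u^0\le4E$ along the orbit. The curvature in the rest frame is then at most $KE^2$. The MPD velocity is given by \cite{saijo}
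\[
v^a-u^a=\frac{S^{ab}R_{bcde}u^cS^{de}}{2m^2+\frac12R_{bcde}S^{bc}S^{de}}\,.
\]
If $sE$ is below a small absolute constant, the denominator stays away from zero and $|v-u|\le1/2$. Also $|\dot r|\le8E(r-1)$. The orbit therefore exists outside the hole for all $\tau$, and it is admissible with a $B$ that depends only on $E$.

It remains to find initial data with $J=2E$ at the given $\theta$, arbitrarily close to the horizon. Take
\[
u^1=u^2=0\,,\quad U_+U_-=1\,,\quad S^i_\pm=\pm d^iU_\pm\,,\quad S^{12}=S^{03}=0\,,
\]
where $d$ has length $s$ and is antiparallel to $b^+$. These data satisfy the supplementary condition. By (\ref{P}), the limit of $2(2E-J)/(r-1)$ as $r\to1$ is $y+z-2\ell$. This is the right side of (\ref{comb}) at $\nu=2$, namely
\[
-\chi U_++b_0U_-\,,\qquad b_0=\lambda(-\sigma)-b^-_id^i\in[\tfrac78,5]\,.
\]
If $\chi>0$, it changes sign at $U_+=\sqrt{b_0/\chi}$. So for every $r$ close to $1$, a nearby value of $U_+$ gives $J=2E$ exactly. These data have $E\le K/\sqrt\chi$. Hence $sE$ is small enough when $\chi>K_0s^2$, for a large absolute constant $K_0$.

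For the second body, use the geodesic with $E_2=1$ and $J_2=0$ that falls at constant $\theta$. Since $u_1^+\ge1$ and $p_2^-\to\infty$, the energy (\ref{ecm}) diverges as $r\to1$.

\medskip\noindent\textbf{Result 4.} \emph{A critical body of spin $s<1$ can give unbounded collision energy at the angle $\theta$ only if $\chi>0$. For $s\le1/8$, the condition $\chi>K_0s^2$ is sufficient.}
\medskip

Expanding $\chi$ about $\sigma=\sqrt3-1$, we find that the supremum of the allowed latitudes is
\[
\arccos(\sqrt3-1)+\frac s{\sqrt{2\sqrt3-2}}+O(s^2)\,.
\]
At the geodesic edge, $g_{\theta\theta}=\Gamma=2\sqrt3-2$. The edge therefore moves toward the pole by the proper distance $s+O(s^2)$. The length $s$ is M\o ller's lower bound on the size of the body \cite{moller}.

\section{Conclusions}

We have found the sharp rate at which the collision energy of spinning test bodies can diverge outside a Kerr black hole. The bound (\ref{main}) is exact in both spins and covers extremal and nearly extremal holes together. Inclination and spin precession cannot raise it. Higher multipoles affect it only through the masses and spin magnitudes at the moment of collision. Spin does enlarge the region where the divergence occurs, by one M\o ller radius at first order.

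Three limits of the analysis should be noted. Attainment of (\ref{main}) has been shown only where the aligned orbits are timelike, although the bound holds for all $s_i<1$. The edge of the belt is determined up to $O(s^2)$, and we have not shown that the orbits which approach it come from infinity. Finally, self-gravity and radiation reaction have been neglected throughout.

\begin{thebibliography}{99}
\bibitem{bsw} M. Ba\~nados, J. Silk and S. M. West, Phys. Rev. Lett. \textbf{103}, 111102 (2009).
\bibitem{berti} E. Berti, V. Cardoso, L. Gualtieri, F. Pretorius and U. Sperhake, Phys. Rev. Lett. \textbf{103}, 239001 (2009).
\bibitem{js} T. Jacobson and T. P. Sotiriou, Phys. Rev. Lett. \textbf{104}, 021101 (2010).
\bibitem{hk} T. Harada and M. Kimura, Phys. Rev. D \textbf{83}, 084041 (2011).
\bibitem{gal} A. Galajinsky, Phys. Rev. D \textbf{88}, 027505 (2013).
\bibitem{gates} D. E. A. Gates and S. Hadar, arXiv:2311.00319.
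\bibitem{gg} M. Guo and S. Gao, Phys. Rev. D \textbf{93}, 084025 (2016).
\bibitem{zhang} Y.-P. Zhang, B.-M. Gu, S.-W. Wei, J. Yang and Y.-X. Liu, Phys. Rev. D \textbf{94}, 124017 (2016).
\bibitem{an} J. An, J. Peng, Y. Liu and X.-H. Feng, Phys. Rev. D \textbf{97}, 024003 (2018).
\bibitem{jg} J. Jiang and S. Gao, Eur. Phys. J. C \textbf{79}, 378 (2019).
\bibitem{moo} K. Maeda, K. Okabayashi and H. Okawa, arXiv:1804.07264.
\bibitem{om} K. Okabayashi and K. Maeda, arXiv:1907.07126.
\bibitem{quad} \emph{Collisional Penrose process of extended test particles near an extremal Kerr black hole}, arXiv:2307.10619.
\bibitem{dixon} W. G. Dixon, Phil. Trans. R. Soc. Lond. A \textbf{277}, 59 (1974).
\bibitem{harte} A. I. Harte, Class. Quantum Grav. \textbf{29}, 055012 (2012).
\bibitem{saijo} M. Saijo, K. Maeda, M. Shibata and Y. Mino, Phys. Rev. D \textbf{58}, 064005 (1998).
\bibitem{gp} A. A. Grib and Yu. V. Pavlov, Astropart. Phys. \textbf{34}, 581 (2011).
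\bibitem{hps} S. Hadar, A. P. Porfyriadis and A. Strominger, Phys. Rev. D \textbf{90}, 064045 (2014).
\bibitem{bh} J. M. Bardeen and G. T. Horowitz, Phys. Rev. D \textbf{60}, 104030 (1999).
\bibitem{cd} G. Comp\`ere and A. Druart, arXiv:2001.03478.
\bibitem{jtb} P. I. Jefremov, O. Yu. Tsupko and G. S. Bisnovatyi-Kogan, Phys. Rev. D \textbf{91}, 124030 (2015).
\bibitem{dr} M. Dafermos and I. Rodnianski, Commun. Pure Appl. Math. \textbf{62}, 859 (2009).
\bibitem{schn} J. D. Schnittman, Phys. Rev. Lett. \textbf{113}, 261102 (2014).
\bibitem{moller} C. M\o ller, Commun. Dublin Inst. Adv. Stud. A \textbf{5} (1949).
\end{thebibliography}

\end{document}
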